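\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{The Similarity Metric: Optimal Universality and Exact Metricity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Chen, Li, Ma, and Vit\'anyi showed that the normalized information distance minorizes every upper semi-computable normalized distance up to $O(1/\min\{K(x),K(y)\})$. Their class of distances turns out to be degenerate, and the normalized information distance violates its density condition. We prove universality with the optimal error $O(1/\max\{K(x),K(y)\})$ for a much larger class, whose members may use the smaller of the two complexities as advice. Within the same error the normalized information distance equals an exact metric in this class, and for a suitable optimal machine its defining formula is an exact metric on distinct strings. We also find the optimal error when the distances may use the larger complexity, wholly or up to a threshold, and when the original density condition is kept. Finally, the common variant with $K(x\mid y)$ in place of $K(x\mid y^*)$ violates the triangle inequality by $\log n+O(1)$ bits in the worst case, on strings of length at most $n$. This settles a question raised by Bauwens and Blinnikov.
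\end{abstract}

\section{Introduction}

Is there a best way to measure the relative similarity of two strings? If so, which competitors does it beat, and with what precision? The accepted candidate is the normalized information distance (NID) of Li, Chen, Li, Ma, and Vit\'anyi \cite{LCLMV},
\begin{equation}\label{eq.d}
d(x,y)=\frac{\max\{K(x\mid y^*),K(y\mid x^*)\}}{\max\{K(x),K(y)\}},
\end{equation}
where $K$ is prefix Kolmogorov complexity and $x^*$ is a shortest program for $x$. One would like $d$ to be a metric, to belong to a wide class of distances, and to be the least member of that class. We establish the three properties together, with optimal precision. Throughout,
\[
m=m(x,y)=\min\{K(x),K(y)\},\qquad M=M(x,y)=\max\{K(x),K(y)\}.
\]

{\bf Previous Work:}
Bennett et al.\ \cite{BGLVZ} proved that $E(x,y)=\max\{K(x\mid y),K(y\mid x)\}$ is least, up to an additive constant, among the upper semi-computable distances that obey the Kraft inequality. In \cite{LCLMV} a symmetric function $f$ with values in $[0,1]$ is called a normalized distance if it satisfies the {\em counting condition}
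\begin{equation}\label{eq.count}
|\{y: f(x,y)\le e\}|<2^{eK(x)+1}\qquad\text{for all $x$ and all } 0\le e<1 .
\end{equation}
(The definition there includes $e=1$, which must be dropped because that ball is infinite.) The main result, \cite[Theorem VI.2]{LCLMV}, is that $d\le f+O(1/m)$ for every upper semi-computable normalized distance $f$. That paper also proves the metric axioms for $d$ up to a vanishing error.

Cilibrasi and Vit\'anyi \cite{CV} gave an analogue for real compressors and computable distances, with an error that depends on the quality of the compressor. Zhang, Hao, Zhu, and Li \cite{ZHZL} criticized the density requirement as restrictive and studied the min distance $\min\{K(x\mid y),K(y\mid x)\}$. Most later theory concerns the variant $E/M$ without stars, which is far from semi-computable \cite{TTV,AMT,BB}. It satisfies the triangle inequality with a logarithmic loss in the numerator \cite[Theorem 8.4.1]{LV}. Bauwens and Blinnikov \cite[Section 1]{BB} point out that \cite[Exercise 8.4.3]{LV} claims the precision $O(1/K(x,y,z))$, that they know no proof of this, and that it would lead to an exact metric.

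{\bf This Work:}
Two elementary observations show what is missing from the universality theorem of \cite{LCLMV}. Each distance covered by it puts every string at distance exactly $1$ from all but a bounded number of strings (Lemma~\ref{lem.collapse}). Moreover, $d$ does not satisfy \eqref{eq.count}, contrary to \cite[Lemma V.6]{LCLMV} (Example~\ref{ex.ball}).

We therefore consider the class $\F$ of symmetric functions $f$ with values in $[0,1]$ such that $\sum_y2^{-f(x,y)M(x,y)}$ is bounded, and such that $fM$ can be approximated from above by an algorithm that is told the number $m$. It contains the old class, as well as normalized versions of Hamming distance and of all the distances of \cite{BGLVZ}. Our results are as follows.
\begin{enumerate}
\item Every $f\in\F$ satisfies $d\le f+O(1/M)$. The order of the error is optimal and the density condition is necessary (Theorem~\ref{th.main}).
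\item The class $\F$ contains an exact metric $\hat d=d+O(1/M)$. For a suitable optimal machine, $\hat d(x,y)=d(x,y)$ for all $x\ne y$ (Theorems~\ref{th.metric} and~\ref{th.machine}).
\item If the algorithm is told both $K(x)$ and $K(y)$, the optimal error is $(M-m+O(1))/M$. There are matching bounds for a whole scale of intermediate advice (Theorems~\ref{th.main} and~\ref{th.sharp}).
\item With advice $m$ and the original condition \eqref{eq.count}, the optimal error is $(\log M+O(1))/M$ (Theorem~\ref{th.count}).
\item The precision $O(1/K(x,y,z))$ is false for the triangle inequality of $E/M$. We determine the worst violation up to a constant number of bits (Theorem~\ref{th.nostar}).
\end{enumerate}
The main difficulty is that an algorithm with advice promises nothing when the advice is wrong, and we cannot tell when it is right. So we cannot enumerate the ball around $x$, as the earlier proofs do, even if we know $x^*$. Instead we describe all pairs at once, and pay for each wrong guess with the drop in complexity that exposes it.

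\section{Preliminaries}

{\bf Kolmogorov Complexity:}
Let $\Omega=\{0,1\}^*$. Logarithms are binary. Numbers and tuples are coded as strings, tuples with linear overhead in length. A {\em prefix machine} is a partial recursive function $U(p,z)$ whose domain in $p$ is prefix-free for each $z$. We fix an optimal one. Then $K(x\mid z)$ is the least $|p|$ with $U(p,z)=x$, and $K(x)=K(x\mid\epsilon)$, where $\epsilon$ is the empty string. All these values are at least $1$. The program $x^*$ is the first shortest program for $x$ to halt; it can be computed from $(x,K(x))$ and conversely. We use three standard facts, for which see \cite{LV}.

The {\em Kraft--Chaitin theorem} is a converse of the Kraft inequality $\sum_x2^{-K(x\mid z)}\le1$. Suppose that, uniformly in $z$, we enumerate requests $(j,y)$ of total weight $\sum2^{-j}\le1$. Then there is a prefix machine that, on condition $z$, has one program of length $j$ with output $y$ for each request, and no other programs.

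The {\em coding theorem} says that if $P\ge0$ is lower semi-computable and $\sum_uP(u)<\infty$, then $K(u)\le-\log P(u)+O(1)$.

{\em Symmetry of information} \cite{Ga} says that
\begin{equation}\label{eq.soi}
K(x,y\mid z)=K(x\mid z)+K(y\mid x,K(x\mid z),z)+O(1).
\end{equation}
In particular $K(x,y)=K(x)+K(y\mid x^*)+O(1)$, and therefore
\begin{equation}\label{eq.dM}
d(x,y)\,M=K(x,y)-m+O(1).
\end{equation}

In Section~\ref{sect.nostar} we also need the sharp form, due to Bauwens and Shen, of a theorem of G\'acs. Write $\kappa(w)=K(K(w)\mid w)$.

\begin{lemma}[{\cite[Theorem 2 and the remark after it]{BS}}]\label{lem.BS}
Every string $w$ of length $r\ge1$ has $\kappa(w)\le\log r+O(1)$. For every $r\ge1$, some $w$ of length $r$ has $\kappa(w)=\log r+O(1)$ and $K(w)\ge r/2-O(1)$.
\end{lemma}

{\bf Advice:}
Let $a$ be a function, not necessarily computable, from pairs of strings to finite objects.

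\begin{definition}
A real-valued function $F(x,y)$ is {\em upper semi-computable given $a$} if there is a total recursive function $g(x,y,\alpha,t)$, with values in $\mathbb{Q}\cup\{\infty\}$ and nonincreasing in $t$, such that $\lim_t g(x,y,a(x,y),t)=F(x,y)$ for all $x,y$.
\end{definition}

Nothing is required of the limit when $\alpha\ne a(x,y)$. Constant advice gives ordinary upper semi-computability.

{\bf Precision:}
The constants in $O(\cdot)$ may depend on the machine, on the distance under discussion, and on parameters declared fixed. They never depend on the strings.

\section{Information Distance}

We begin with absolute distances. The advice will be the smaller complexity, together with the larger one cut off at a threshold.

\begin{definition}
A {\em horizon} is a total recursive function $h:\mathbb{N}\to\mathbb{N}\cup\{\infty\}$ with $h(k)\ge k$. For a fixed horizon put
\[
H=H(x,y)=\min\{M,h(m)\},\qquad\text{so that } m\le H\le M .
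\]
\end{definition}

If $h(k)=k$, then the advice $(m,H)$ amounts to $m$. If $h=\infty$, it amounts to $x^*$ and $y^*$: given $x,y,m,M$, we find out which string has which complexity by waiting for a program of length $m$ to print one of them.

\begin{theorem}\label{th.abs}
Let $D:\Omega\times\Omega\to[0,\infty)$ be symmetric and upper semi-computable given $(m,H)$. Suppose that for some integer $C$ we have $\sum_y2^{-D(x,y)}\le C$ for all $x$. Then
\[
K(x,y)\le H(x,y)+D(x,y)+O(1).
\]
\end{theorem}

\begin{proof}
There is a total recursive, nonnegative, rational-valued function $W(x,y,\alpha,t)$, nondecreasing in $t$, that tends to $2^{-D(x,y)}$ when $\alpha$ is the true advice. Taking the maximum over the two orders of $x,y$, we may assume that it is symmetric. Let $K_t(x)$ be a recursive integer approximation of $K(x)$, nonincreasing in $t$. Define $m_t,M_t,H_t$ from $K_t$ as $m,M,H$ are defined from $K$, and put
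\[
W_t(x,y)=W\bigl(x,y,(m_t(x,y),H_t(x,y)),t\bigr).
\]

Let $X_i$ consist of the first $i$ strings. Put $t_0=0$, and let $t_i$ be the least $t>t_{i-1}$ such that
\begin{equation}\label{eq.good}
\sum_{y\in X_i}W_t(x,y)\le C\qquad\text{for all }x\in X_i .
\end{equation}
Such a $t$ exists: for large $t$ we have $K_t=K$ on $X_i$, and then $W_t\le2^{-D}$ on $X_i\times X_i$. Since \eqref{eq.good} is decidable, the sequence $t_i$ is recursive. A superscript $i$ will denote the value at time $t_i$. Define
\[
P(x,y)=\sup\{2^{-H^i(x,y)}W^i(x,y): i\text{ such that }x,y\in X_i\}.
\]
The function $P$ is lower semi-computable, and letting $i\to\infty$ shows that $P\ge2^{-H-D}$. By the coding theorem it is enough to prove that $\sum_{x,y}P(x,y)$ is finite.

Say that $(x,y)$ is {\em revised at step $i$} if $x,y\in X_i$ and $(m^{i+1},H^{i+1})\ne(m^i,H^i)$ for this pair.

\begin{claim}\label{cl.drop}
If $(x,y)$ is revised at step $i$, then some $v\in\{x,y\}$ satisfies both $K^{i+1}(v)<K^i(v)$ and $K^{i+1}(v)<H^i(x,y)$.
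\end{claim}

\begin{proof}
{\bf Case 1:} $m^{i+1}<m^i$. Take $v$ with $K^{i+1}(v)=m^{i+1}$, and note that $m^i\le K^i(v)$ and $m^i\le H^i$.

{\bf Case 2:} $m^{i+1}=m^i$. The threshold $h(m^i)$ has not moved, so $H$ can have changed only if $M^{i+1}<H^i\le M^i$. Take $v$ with $K^i(v)=M^i$, and note that $K^{i+1}(v)\le M^{i+1}$.
\end{proof}

Consider the term with index $i$ in the supremum defining $P(x,y)$. If the pair is not revised at any step $j\ge i$, then the advice used is the true one, and the term is at most $2^{-H-D}$. Otherwise the term is at most the term at the first such $j$, because the advice is the same and $W$ is nondecreasing in $t$. Hence
\begin{equation}\label{eq.split}
P(x,y)\le2^{-H(x,y)-D(x,y)}+\sum_{i:\,(x,y)\text{ revised at }i}2^{-H^i(x,y)}W^i(x,y).
\end{equation}
We sum this over all ordered pairs. Since $2^{-H}\le2^{-K(x)}+2^{-K(y)}$ and $D$ is symmetric, the first terms contribute at most $2C$.

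Charge each remaining term to $(v,i)$, with $v$ from Claim~\ref{cl.drop}. By \eqref{eq.good} and symmetry, the ordered pairs in $X_i\times X_i$ that contain $v$ have total $W^i$-weight at most $2C$. Those charged to $(v,i)$ have $H^i\ge K^{i+1}(v)+1$. So $(v,i)$ receives at most $C\,2^{-K^{i+1}(v)}$, and it receives nothing unless $K^{i+1}(v)<K^i(v)$. For fixed $v$, the values $K^{i+1}(v)$ at these steps are distinct integers, all at least $K(v)$. Thus $v$ receives at most $2C\,2^{-K(v)}$ in all. By the Kraft inequality, $\sum_{x,y}P(x,y)\le4C$.
\end{proof}

\begin{remark}
For $h(k)=k$ the theorem says that $\max\{K(x\mid y^*),K(y\mid x^*)\}\le D+O(1)$. For $h=\infty$ it says the same of the minimum, which is a starred form of the min distance of \cite{ZHZL}. Paying for abandoned weight with drops in complexity is a known device. It occurs in the game of \cite{BS} and in the cost-function method \cite{Ni}.
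\end{remark}

\begin{remark}
Unlike the minimality theorem of \cite{BGLVZ}, this one needs symmetry. Let $r_k$ be the first $k$-bit string of complexity at least $k$. Put $D(x,y)=0$ if $y=r_{K(x)}$, and $D(x,y)=M$ otherwise. Then $\sum_y2^{-D(x,y)}\le2$. Given $m$, we can confirm $y=r_{K(x)}$ by checking that $|y|=m$, that $K(x)\le m$, and that all earlier $m$-bit strings have complexity below $m$. Yet $K(x,y)\le m+D+O(1)$ would give $K(x\mid r_k^*)=O(1)$ whenever $K(x)=k$. There would then be only boundedly many strings of each complexity, which is false.
\end{remark}

\section{Normalized Distance}

We first show why the class of \cite{LCLMV} has to be enlarged.

\begin{lemma}\label{lem.collapse}
Let $f$ be upper semi-computable and satisfy \eqref{eq.count}. Then there is a constant $b$ such that, for every $x$, at most $b$ strings $y$ have $f(x,y)<1$.
\end{lemma}

\begin{proof}
By \eqref{eq.count} there are at most $2^{K(x)+1}$ such $y$. Suppose that their number is unbounded. The relation $f(x,y)<1$ is recursively enumerable, so from $j$ we can find a string $x_j$ with more than $2^{j+1}$ of them. Then $j<K(x_j)\le2\log j+O(1)$, which fails for large $j$.
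\end{proof}

\begin{example}\label{ex.ball}
Let $|x|=n$ and $K(x)\ge n$, so that $K(x)=n+O(\log n)$. Every extension $y$ of $x$ of length $2n$ has $K(x\mid y)=O(1)$. Hence by \eqref{eq.dM},
\[
d(x,y)=1-K(x)/K(y)+O(1/n)\le\tfrac12+o(1).
\]
For large $n$ the $d$-ball of radius $0.6$ around $x$ thus has at least $2^n$ elements, while \eqref{eq.count} allows only $2^{0.6n+O(\log n)}$.
\end{example}

We use instead the normalized Kraft inequality of \cite[Lemma IV.2]{LCLMV}, with $K(x)$ replaced by $M$.

\begin{definition}
The class $\F_h$ consists of the symmetric functions $f:\Omega\times\Omega\to[0,1]$ such that $fM$ is upper semi-computable given $(m,H)$ and
\begin{equation}\label{eq.kraft}
\sup_x\sum_y2^{-f(x,y)M(x,y)}<\infty .
\end{equation}
We write $\F$ for the class with $h(k)=k$. Thus $\F\subseteq\F_h\subseteq\F_\infty$.
\end{definition}

Since $M$ is upper semi-computable, the requirement on $fM$ holds whenever $f$ itself is upper semi-computable given the advice.

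\begin{lemma}\label{lem.old}
Every upper semi-computable normalized distance in the sense of \cite{LCLMV} belongs to $\F$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.collapse}, the sum in \eqref{eq.kraft} is at most $b+\sum_y2^{-K(y)}\le b+1$.
\end{proof}

\begin{example}
Let $D\ge0$ be symmetric and upper semi-computable, possibly with infinite values, and let $\sum_y2^{-D(x,y)}\le1$. For instance, take $D=\log\binom nj+\log(n+1)$ for $n$-bit strings at Hamming distance $j$, and $D=\infty$ for strings of different lengths. Both $f=\min\{1,D/M\}$ and $f=\min\{1,D/m\}$ belong to $\F$, since in either case $2^{-fM}\le2^{-M}+2^{-D}$. The second also satisfies \eqref{eq.count}.
\end{example}

\section{Normalized Information Distance}

Put $J(x,y)=\min\{K(x,y),K(y,x)\}$ and $I(x,y)=K(x)+K(y)-J(x,y)$. There is a constant $c_0$ such that
\begin{equation}\label{eq.I}
I(x,y)\le m+c_0,\qquad I(x,z)+I(z,y)\le K(z)+I(x,y)+c_0 .
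\end{equation}
The first inequality says that $K(x,y)\ge M-O(1)$. The second follows by applying \eqref{eq.soi} to $K(x,y)\le K(z)+K(x\mid z^*)+K(y\mid z^*)+O(1)$.

\begin{definition}
Fix an integer $c>c_0$. Put $\hat d(x,x)=0$, and for $x\ne y$ put
\[
S(x,y)=\max\{0,I(x,y)-c\},\qquad \hat d(x,y)=1-\frac{S(x,y)}{M(x,y)} .
\]
\end{definition}

Adding a constant is the usual way to make $E$ an exact metric; see \cite{BB,Hu}. Here it is combined with truncation. The case analysis below follows \cite{LCLMV}, and such normalizations are studied abstractly in \cite{CMZ}.

\begin{theorem}\label{th.metric}
The function $\hat d$ is a metric, belongs to $\F$, and satisfies $|\hat d-d|=O(1/M)$.
\end{theorem}

\begin{proof}
For $x\ne y$ we have $\hat dM=\min\{M,\,J-m+c\}$, which is upper semi-computable given $m$. Since $J-m\le M+O(1)$, equation \eqref{eq.dM} gives $\hat dM=dM+O(1)$. This also holds for $x=y$. In particular $\hat dM\ge K(y\mid x^*)-O(1)$, which gives \eqref{eq.kraft}.

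Symmetry is clear. For $x\ne y$ we have $0\le S<m$ by \eqref{eq.I}, so $1/M\le\hat d\le1$. It remains to prove $\hat d(x,y)\le\hat d(x,z)+\hat d(z,y)$ for distinct $x,y,z$. First,
\begin{equation}\label{eq.S}
S(x,z)+S(z,y)\le K(z)+S(x,y).
\end{equation}
Indeed, if one term on the left vanishes, the other is less than $K(z)$. If neither does, then by \eqref{eq.I} the left side is at most $K(z)+I(x,y)+c_0-2c\le K(z)+S(x,y)$. Now assume, without loss of generality, that $K(x)\ge K(y)$.

{\bf Case 1:} $K(z)\ge K(x)$. By \eqref{eq.S},
\[
\hat d(x,z)+\hat d(z,y)=2-\frac{S(x,z)+S(z,y)}{K(z)}\ge1-\frac{S(x,y)}{K(z)}\ge\hat d(x,y).
\]

{\bf Case 2:} $K(z)<K(x)$. Then $S(z,y)<K(z)\le M(z,y)\le K(x)$, and by \eqref{eq.S},
\[
\hat d(x,y)-\hat d(x,z)=\frac{S(x,z)-S(x,y)}{K(x)}\le\frac{K(z)-S(z,y)}{K(x)}\le\frac{M(z,y)-S(z,y)}{M(z,y)}=\hat d(z,y).\qedhere
\]
\end{proof}

The correction can be absorbed into the reference machine.

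\begin{theorem}\label{th.machine}
There is an optimal prefix machine for which the function given by \eqref{eq.d} for $x\ne y$, and by $0$ for $x=y$, is a metric and belongs to $\F$.
\end{theorem}

\begin{proof}
By prefixing $000$ to all programs of $U$, we may assume that $\sum_y2^{-K(y)}\le1/8$. For $x\ne y$ let
\[
T(x,y)=K(y)-S(x,y)=\min\{K(y),\,J(x,y)-K(x)+c\}.
\]
This is a positive integer. As $J(x,y)-K(x)=K(y\mid x^*)+O(1)$, we can take $c$ so large that $\sum_{y\ne x}2^{-T(x,y)}\le1/4$ for all $x$. Every program $z$ for $x$ satisfies $K(x,y)\le|z|+K(y\mid z)+O(1)$. So there is an integer $c'\ge1$ with $T(x,y)\le K(y\mid z)+c'$ whenever $z$ is a shortest program for $x$.

Define a machine $V$ that agrees with $U$ on the empty condition. On a condition $z\ne\epsilon$ it is obtained by the Kraft--Chaitin theorem from two lists of requests.
\begin{itemize}
\item Request $(|p|+c',y)$ whenever $U(p,z)=y$. This list has weight at most $1/2$.
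\item If $U(z,\epsilon)$ halts with output $x$, request $(j,y)$ once for every $y\ne x$ and every positive integer $j\ge\min\{K(y),J(x,y)-|z|+c\}$. Discard any request that would take the weight of this list above $1/2$.
\end{itemize}
The first list makes $V$ optimal. Let $z$ be a shortest program for $x$. Then the second list has full weight $2\sum_{y\ne x}2^{-T(x,y)}\le1/2$, so nothing is discarded. By the choice of $c'$, we get $K_V(y\mid z)=T(x,y)$ for all $y\ne x$. The numerator of \eqref{eq.d} for $V$ is therefore $\max\{T(x,y),T(y,x)\}=M-S(x,y)$.

Unconditional complexities are the same for $U$ and $V$, and hence so are $\hat d$ and $\F$. The function in the statement is thus $\hat d$, and Theorem~\ref{th.metric} applies.
\end{proof}

\section{Universality}

We can now prove the main theorem. By Lemma~\ref{lem.old} it contains \cite[Theorem VI.2]{LCLMV}. With Theorem~\ref{th.metric} it says that the metric $\hat d$ is a least element of $\F$, up to $O(1/M)$.

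\begin{theorem}\label{th.main}
Every $f\in\F$ satisfies
\begin{equation}\label{eq.main}
d(x,y)\le f(x,y)+O\bigl(1/\max\{K(x),K(y)\}\bigr).
\end{equation}
More generally, for every horizon $h$, every $f\in\F_h$ satisfies
\begin{equation}\label{eq.mainh}
d(x,y)\le f(x,y)+\frac{H-m+O(1)}{M}.
\end{equation}
Conversely, every function $f$ that satisfies \eqref{eq.main} satisfies \eqref{eq.kraft}.
\end{theorem}

\begin{proof}
Theorem~\ref{th.abs} with $D=fM$ gives $K(x,y)-m\le fM+H-m+O(1)$. By \eqref{eq.dM} this is \eqref{eq.mainh}, and for $\F$ we have $H=m$. Conversely, \eqref{eq.main} gives $fM\ge K(y\mid x^*)-O(1)$, and the Kraft inequality yields \eqref{eq.kraft}.
\end{proof}

The error in \eqref{eq.main} cannot be made $o(1/M)$. Let $f(x,y)=0$ if $x$ and $y$ have equal length and differ at most in the last bit, and $f(x,y)=1$ otherwise. Then $f\in\F$, while $d$ and $\hat d$ are at least $1/M$ on distinct strings.

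The strongest statement one could hope for is \eqref{eq.main} for all of $\F_\infty$, where the competitor may inspect $x^*$ and $y^*$. This is false: the term $H-m$ is needed at every horizon and around every string.

\begin{theorem}\label{th.sharp}
For every finite-valued horizon $h$ there is an $f\in\F_h$ with the following property. For every $x$ there is a $y$ such that $m=K(x)$, $H=h(K(x))$,
\[
f(x,y)=0,\qquad\text{and}\qquad d(x,y)\ge\frac{M-m-O(1)}{M}\ge\frac{H-m-O(1)}{M}.
\]
\end{theorem}

\begin{proof}
Let $\varphi(x)$ be the code of $(x,i)$, where $i$ is the least number with $K(x,i)\ge h(K(x))$. Put $f(x,y)=0$ if $x=y$, $y=\varphi(x)$, or $x=\varphi(y)$, and $f(x,y)=1$ otherwise. As $\varphi$ is injective, the sum in \eqref{eq.kraft} is at most $4$.

We have $y=\varphi(x)$ if and only if $y$ is the code of some $(x,i)$ and
\[
K(x)\le m,\qquad H=h(m),\qquad K(x,j)<h(m)\ \text{ for all }j<i .
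\]
Indeed, the first two conditions together say exactly that $K(y)\ge h(K(x))$, and they imply $m=K(x)$. The third then says that $i$ is least. Given $(m,H)$, all three are recursively enumerable. Hence $f$ is upper semi-computable given $(m,H)$, and $f\in\F_h$. Now take $y=\varphi(x)$, and use \eqref{eq.dM} with $K(x,y)\ge M-O(1)$.
\end{proof}

\begin{remark}
For finite-valued $h$, it follows that \eqref{eq.main} holds throughout $\F_h$ if and only if $h(k)-k$ is bounded on the range of $K$. Since $\F_h\subseteq\F_\infty$, the bound \eqref{eq.mainh} is also attained for $h=\infty$. With $h(k)=k^2$ we obtain pairs on which $f=0$ and $d\to1$. This $f$ is computable in the limit, so universality does not extend to the limit-computable distances satisfying \eqref{eq.kraft}.
\end{remark}

If one prefers to keep the counting condition, universality survives with a logarithmic loss, and the loss is real.

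\begin{theorem}\label{th.count}
Let $f:\Omega\times\Omega\to[0,1]$ be symmetric and satisfy \eqref{eq.count}, and let $fM$ be upper semi-computable given $m$. Then
\[
d(x,y)\le f(x,y)+\frac{\log M+O(1)}{M}.
\]
For some such $f$ we have $d\ge f+(\log M-O(1))/M$ on infinitely many pairs.
\end{theorem}

\begin{proof}
Fix $x$, and list the at most $2^{K(x)+1}$ strings $y$ with $f(x,y)<1$ in order of nondecreasing $f(x,y)$. By \eqref{eq.count}, the $i$th of them has $2^{-fM}\le2^{-fK(x)}<2/i$. The other strings contribute at most $1$ to $\sum_y2^{-fM}$. So this sum is $O(K(x))$. Since $M\ge K(x)$, the function $D=fM+\log M$ has $\sum_y2^{-D(x,y)}=O(1)$. It is symmetric and upper semi-computable given $m$. Theorem~\ref{th.abs} and \eqref{eq.dM} give the upper bound.

For the lower bound, if $|x|=|y|=n$, let $n-j$ be the length of their longest common prefix and put $f(x,y)=\min\{1,j/m\}$. Put $f=1$ for strings of different lengths. This function is computable given $m$. If $f(x,y)\le e<1$ then $j\le eK(x)$, so \eqref{eq.count} holds.

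Fix $n\ge1$. Each $j\in\{1,\dots,n\}$ occurs for $2^{n+j-1}$ ordered pairs. So the numbers $2^{-(n+j-1)}/n$ sum to $1$ over the pairs of distinct $n$-bit strings. By the Kraft inequality, one such pair has $K(x,y\mid n^*)\ge n+j-1+\log n$. For this pair,
\[
K(n)+n+j+\log n-O(1)\le K(x,y)\le m+j+\log n+O(1).
\]
The first inequality is \eqref{eq.soi}. For the second, describe the simpler string, then $j$, then the last $j$ bits of the other string. Since $M\le n+K(n)+O(1)$, both $m$ and $M$ equal $n+K(n)+O(1)$. Hence $fM\le j+O(1)$, whereas $dM\ge j+\log n-O(1)$ and $\log n=\log M+O(1)$.
\end{proof}

\begin{remark}
No metric can be a least element of the class in Theorem~\ref{th.count}, even up to an error that merely tends to $0$ as $m\to\infty$. So the change of density condition was forced. To see this, put $f=\min\{1,(j+2)/m\}$ if one string extends the other by $j\ge1$ bits, $f(x,x)=0$, and $f=1$ otherwise. This $f$ is in the class. Suppose that a metric $\rho$ satisfies $\rho\le f+o(1)$, and take $x$ with $K(x)\ge|x|=16n$.

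At least half of the extensions $z$ of $x$ of length $20n$ have $K(z)\ge20n-O(1)$. For every extension $y$ of such a $z$ of length $25n$, both $f(x,z)$ and $f(z,y)$ are at most $1/4+o(1)$. So at least $2^{9n-1}$ strings $y$ have $\rho(x,y)\le1/2+o(1)$, whereas \eqref{eq.count} allows only $2^{8n+o(n)}$.
\end{remark}

\section{The Variant Without Stars}\label{sect.nostar}

The stars in \eqref{eq.d} are usually dropped. We show that Theorem~\ref{th.metric} depends on them. Let
\[
N(x,y)=\min\{1,E(x,y)/M(x,y)\}.
\]
The truncation changes $E/M$ by $O(1/M)$, and the lower bounds below are proved for $E/M$ as well. With $L=\max\{K(x),K(y),K(z)\}$, the violation of the triangle inequality, measured in bits, is
\[
\Delta(x,y,z)=L\cdot\bigl(N(x,y)-N(x,z)-N(z,y)\bigr).
\]

\begin{theorem}\label{th.nostar}
The following hold for every optimal prefix machine.
\begin{itemize}
\item[(i)] For all $x,y,z$ we have $\Delta(x,y,z)\le N(x,y)\,\kappa(z)+O(1)$.
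\item[(ii)] Fix $0\le\alpha<\beta\le1$. For every large $n$ there are $x,y,z$ of length at most $n$ and complexity $\Theta(n)$ such that $\alpha<N(x,y)<\beta$ and $\Delta(x,y,z)=N(x,y)\log n+O(1)$.
\item[(iii)] The maximum of $\Delta$ over strings of length at most $n$ is $\log n+O(1)$.
\end{itemize}
\end{theorem}

\begin{proof}
We first prove (i). We may assume that $N(x,z)<1$ and $N(z,y)<1$, since otherwise $\Delta\le0$. Put $\nu=N(x,y)$, $a=M(x,y)$, and $\Sigma=E(x,z)+E(z,y)$. Composing programs gives
\begin{equation}\label{eq.u1}
\nu a\le E(x,y)\le\Sigma+O(1).
\end{equation}

{\bf Case 1:} $K(z)\le a$. Then $L=a$ and $N(x,z)+N(z,y)\ge\Sigma/a$, so $\Delta\le O(1)$ by \eqref{eq.u1}.

{\bf Case 2:} $K(z)=a+\gamma$ with $\gamma>0$. Up to additive constants, \eqref{eq.soi} gives
\[
K(x\mid z)\le\kappa(z)+K(x\mid z^*)=\kappa(z)+K(z\mid x^*)+K(x)-K(z)\le\kappa(z)+E(x,z)-\gamma .
\]
Adding $K(z\mid y)$ bounds $K(x\mid y)$. The same argument applies with $x$ and $y$ exchanged, so
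\begin{equation}\label{eq.u2}
\nu a\le\Sigma+\kappa(z)-\gamma+O(1).
\end{equation}
Add $1-\nu$ times \eqref{eq.u1} to $\nu$ times \eqref{eq.u2}. The result is $\Delta=\nu(a+\gamma)-\Sigma\le\nu\kappa(z)+O(1)$. This proves (i) and, by Lemma~\ref{lem.BS}, the upper bounds in (ii) and (iii).

For the lower bounds, fix a rational $q\ge0$ and let $r$ be large. Take $w$ of length $r$ from the second part of Lemma~\ref{lem.BS}, and put
\[
k=K(w),\quad \ell=\lfloor\log r\rfloor,\quad t=K(r,k),\quad \sigma=\lfloor qr\rfloor,\quad \mu=k-t-\ell .
\]
Then $r/3\le k\le2r$ and $K(k\mid w)=\ell+O(1)$. Hence $\ell-O(1)\le t\le O(\log r)$, and $\mu>0$. Choose strings $s,v,u$ of lengths $\sigma,\ell,\mu$ whose concatenation satisfies $K(svu\mid w^*)\ge\sigma+\ell+\mu$. Define
\[
x=(r,k,s,v,u),\qquad y=(w,s),\qquad z=(w,s,v).
\]
Thus $x$ contains the complexity of $w$. This helps in describing $w$, but is hard to obtain from $w$. Put $A=k+\sigma$ and $B=\mu+2\ell=k-t+\ell$, so that $B\le A+O(1)$.

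\begin{claim}\label{cl.triple}
Up to additive constants:
\begin{itemize}
\item[(a)] $K(x)\le A$, $K(y)\le A$, and $K(z)=A+\ell$;
\item[(b)] $E(z,y)\le\ell$ and $E(x,z)\le\mu+\ell$;
\item[(c)] $K(x\mid y)\ge B$.
\end{itemize}
\end{claim}

\begin{proof}
We omit the $O(1)$ terms. Since $w^*$ determines $w,r,k$, we have $K(r,k,w)=k$. By \eqref{eq.soi},
\begin{equation}\label{eq.w}
K(w\mid(r,k)^*)=k-t=\mu+\ell .
\end{equation}
The program $(r,k)^*$, followed by a program as in \eqref{eq.w}, describes both $w$ and $t$. So $K(w,t)\le k$, and \eqref{eq.soi} shows that $K(t\mid w^*)$ is bounded. Hence so is $K(\mu\mid w^*)$.

(a) The program $(r,k)^*$ determines $t$, and with it $\sigma,\ell,\mu$. Appending $svu$ literally describes $x$ in $t+\sigma+\ell+\mu=A$ bits. Likewise $w^*s$ describes $y$, and $w^*sv$ describes $z$. Conversely, $K(svu\mid w^*)\le K(sv\mid w^*)+\mu$. Hence $K(z)=k+K(sv\mid w^*)\ge A+\ell$.

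(b) We get $y$ from $z$ by deleting $v$, and $z$ from $y$ by supplying its $\ell$ bits. From $x$ we compute $t=k-\ell-|u|$, and hence $(r,k)^*$. So $K(z\mid x)\le\mu+\ell$ by \eqref{eq.w}. Given $z$, we describe $k$ in $\ell$ bits, then $\mu$ in a bounded number of bits, and then $u$ in $\mu$ bits. So $K(x\mid z)\le\mu+\ell$.

(c) The number $K(k\mid w)$ is within a constant of $\ell$, so it has bounded complexity given $w$. Thus \eqref{eq.soi} with condition $w$ gives
\[
K(k,svu\mid w)=K(k\mid w)+K(svu\mid w^*)\ge\sigma+2\ell+\mu=\sigma+B .
\]
On the other hand $K(k,svu\mid w)\le\sigma+K(x\mid y)$, by giving $s$ and then a program for $x$ from $y$.
\end{proof}

By (a) and (b), $K(y)\ge K(z)-\ell-O(1)\ge A-O(1)$, so $M(x,y)=A+O(1)$. By (b), (c), and \eqref{eq.u1}, $E(x,y)=B+O(1)$. Therefore $N(x,y)=B/A+O(1/A)$. For large $r$ we have $L=K(z)$, and (b) gives
\[
\Delta(x,y,z)\ge L\,N(x,y)-E(x,z)-E(z,y)\ge(A+\ell)\frac BA-B-O(1)=N(x,y)\,\ell-O(1).
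\]
The three strings have length $O(r)$ and, by Claim~\ref{cl.triple}, complexity $\Theta(r)$. Take $r=\lfloor n/c_1\rfloor$ with a large constant $c_1$. Then the lengths are at most $n$, and $\ell=\log n-O(1)$.

It remains to choose $q$. With $\lambda=k/r\in[1/3,2]$ we have
\[
N(x,y)=\frac{\lambda}{\lambda+q}+O\Bigl(\frac{\log r}{r}\Bigr).
\]
The choice $q=0$ proves (iii). For each $\lambda\in[1/3,2]$, some rational $q$ puts $\lambda/(\lambda+q)$ in the open middle third of $(\alpha,\beta)$. By compactness, finitely many values of $q$ serve all $\lambda$. So the constants are uniform, and (ii) follows.
\end{proof}

\begin{remark}
On these triples $K(x,y,z)=\Theta(n)$, and $E/M$ violates the triangle inequality by $\Theta((\log n)/n)$. So the precision $O(1/K(x,y,z))$ discussed in \cite{BB} fails for every optimal machine. For the same reason, no metric is within $o((\log M)/M)$ of $E/M$.
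\end{remark}

\section{Conclusion}

Up to $O(1/\max\{K(x),K(y)\})$, the normalized information distance is an exact metric, a member of $\F$, and the least member of $\F$. The density condition defining this class is necessary for the conclusion. A competing distance may be told the smaller of the two complexities at no cost. If it may also see how far the larger one exceeds it, up to some threshold, then it can gain that many bits and no more. At this precision the conditions $x^*$ and $y^*$ in the original formula matter: without them the triangle inequality fails by a logarithmic number of bits.

\begin{thebibliography}{99}
\bibitem{AMT} K. Ambos-Spies, W. Merkle, and S.A. Terwijn, Normalized information distance and the oscillation hierarchy, arXiv:1708.03583.
\bibitem{BB} B. Bauwens and I. Blinnikov, The normalized algorithmic information distance can not be approximated, arXiv:2002.06683, 2020.
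\bibitem{BS} B. Bauwens and A. Shen, Complexity of complexity and strings with maximal plain and prefix Kolmogorov complexity, {\em J. Symbolic Logic}, 79 (2014), 620--632; arXiv:1202.6668.
\bibitem{BGLVZ} C.H. Bennett, P. G\'acs, M. Li, P.M.B. Vit\'anyi, and W.H. Zurek, Information distance, {\em IEEE Trans. Inform. Theory}, 44 (1998), 1407--1423.
\bibitem{CMZ} S. Chen, B. Ma, and K. Zhang, On the similarity metric and the distance metric, {\em Theoret. Comput. Sci.}, 410 (2009), 2365--2376.
\bibitem{CV} R. Cilibrasi and P.M.B. Vit\'anyi, Clustering by compression, {\em IEEE Trans. Inform. Theory}, 51 (2005), 1523--1545.
\bibitem{Ga} P. G\'acs, On the symmetry of algorithmic information, {\em Soviet Math. Dokl.}, 15 (1974), 1477--1480.
\bibitem{Hu} M. Hutter, Properties of algorithmic information distance, {\em IEEE Trans. Inform. Theory}, 71 (2025), 7540--7554.
\bibitem{LCLMV} M. Li, X. Chen, X. Li, B. Ma, and P.M.B. Vit\'anyi, The similarity metric, {\em IEEE Trans. Inform. Theory}, 50 (2004), 3250--3264; arXiv:cs/0111054.
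\bibitem{LV} M. Li and P.M.B. Vit\'anyi, {\em An Introduction to Kolmogorov Complexity and Its Applications}, 4th ed., Springer, 2019.
\bibitem{Ni} A. Nies, {\em Computability and Randomness}, Oxford University Press, 2009.
\bibitem{TTV} S.A. Terwijn, L. Torenvliet, and P.M.B. Vit\'anyi, Nonapproximability of the normalized information distance, {\em J. Comput. System Sci.}, 77 (2011), 738--742.
\bibitem{ZHZL} X. Zhang, Y. Hao, X. Zhu, and M. Li, New information distance measure and its application in question answering system, {\em J. Comput. Sci. Technol.}, 23 (2008), 557--572.
\end{thebibliography}

\end{document}
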